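\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Weak commutativity and the conjugates of an involution]
{Weak commutativity and the conjugates of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sidki's group $\X(G)$ is generated by two copies of $G$, subject to the requirement that every element commutes with its own copy. Bridson and Kochloukova proved that $\X(G)$ is finitely presented exactly when $G$ is. We give a short, self-contained proof, based on the conjugates of the involution that exchanges the two copies. The same method yields a smaller explicit presentation, and a direct proof that $H_3(\X(F),\Z)$ has infinite rank for every non-abelian free group $F$.
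\end{abstract}

\maketitle

\section*{Introduction}

The weak commutativity construction goes back to Sidki \cite{Said}. Given a group $G$ and an isomorphism $g\mapsto\ov g$ onto a second copy $\ov G$, it produces the group
$$
\X(G)=\langle\, G,\ov G \mid [g,\ov g]=1 \text{ for all } g\in G\,\rangle .
$$
There is one relation for each element of $G$. The main theorem of Bridson and Kochloukova's paper \cite{BK} says that the construction nevertheless preserves finite presentability, and our aim is to give a simple proof of it.

\begin{thmA}[Bridson--Kochloukova]\label{thmA}
A group $G$ is finitely presented if and only if $\X(G)$ is.
\end{thmA}

The idea is to adjoin the involution $t$ that exchanges $G$ and $\ov G$, and to consider its conjugates $t_u=u^{-1}tu$, for $u\in G$. The defining relations say precisely that conjugation by $t$ inverts the subscripts. So $G$ acts on subscripts from the right and $\ov G$ acts from the left, and the two actions commute. Conversely, if the two actions commute, then the relations $[g,\ov g]=1$ pass from a generating set to the whole of $G$. Finally, the $t_u$ generate a finitely generated group, so finitely many relations are enough to make the actions commute.

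The complete proof occupies Section 1. The only facts that it quotes are that retracts and finite-index subgroups of finitely presented groups are finitely presented.

Bridson and Kochloukova also write down a presentation: if $G$ has $m$ generators, they impose $[w,\ov w]=1$ for certain words of length at most $m+1$. Our method shows that a subset of their relations suffices, in which the words have length at most $m$ (Theorem \ref{t:present}). For the free groups of ranks $2$ and $3$ it leaves $6$ and $27$ relations, in place of $12$ and $54$. In particular,
$$
\X(F_2)=\langle\, a,b,\ov a,\ov b \mid [w,\ov w],\ \ w\in\{a,\ b,\ ab,\ ab^{-1},\ a^{-1}b,\ a^{-1}b^{-1}\}\,\rangle .
$$

The second theorem of \cite{BK} is that if $F$ is free of finite rank at least $2$, then some subgroup of finite index in $\X(F)$ has infinitely generated third homology. This too has a short proof, and there is no need to pass to a subgroup.

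\begin{thmA}\label{thmB}
For every non-abelian free group $F$, the group $H_3(\X(F),\Z)$ has infinite rank. Consequently $\X(F)$ is not of type $\FP_3$.
\end{thmA}

The proof of Theorem \ref{thmA} in \cite{BK} is the only published one that we know of. It is an induction on the length of the relators. A four-factor commutator identity, found by decomposing planar diagrams, shows that one may invert an interior subword of $w$ when testing whether $[w,\ov w]$ follows from shorter relators, and this move is then used to bring $w$ to a normal form. The authors also mention an earlier argument, which combined Sidki's structure theory with the VSP criterion of \cite{BHMS} and a theorem of Lima and Oliveira \cite{LO}. Our proof of Theorem \ref{thmA} needs no such identity or normal form, and it never has to track which relators follow from shorter ones. The homological result in \cite{BK} is proved by contradiction, using Marshall Hall's theorem, an HNN splitting, two spectral sequences and a theorem on subdirect products of free groups. We replace these by an explicit family of $3$-tori.

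Several of our ingredients have earlier sources, although we prove all that we use. The normal closure of $t$ contains Sidki's subgroup $L=\langle g^{-1}\ov g : g\in G\rangle$ with index $2$. Thus Lemma \ref{l:N} is a new proof of two known facts: $L$ commutes with $D=[G,\ov G]$ \cite[Lemma 4.1.6]{Said}, and $L$ is finitely generated if $G$ is \cite[Proposition 2.3]{BK}. In \cite{BK} the second fact is deduced from Theorem \ref{thmA}, and alternatively from \cite{LO}; here it takes a few lines and Theorem \ref{thmA} is deduced from it. The analogues of both facts appear in Mendon\c{c}a's work \cite{Men}, which proves the Lie algebra version of Theorem \ref{thmA}. The relation $[D,L]=1$ is also the defining relation of the group $\mathcal E(G)$ of Lima and Sidki, discussed in \cite{BK2}. The operation $(u,v)\mapsto vu^{-1}v$ that appears in \eqref{e:act} is that of the core quandle of $G$ \cite{Joyce}. Its description by means of the involution exchanging the factors of $G\times G$ is well known (see \cite[\S4.6]{Nosaka}), and Bergman \cite{Bergman} has bounded the number of elements needed to generate this quandle. In Section 2 we borrow from \cite{BK} the use of monomials and the device of sorting a word by inverting subwords.

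Theorem \ref{thmA} is proved in Section 1. The explicit presentation is derived in Section 2 and Theorem \ref{thmB} is proved in Section 3; these two sections are independent of each other.

\section{$\X$ preserves finite presentability}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$, and we use the same name for an element and its images in quotient groups.

\subsection{Adjoining an involution}

Let
$$
E=(G\ast\ov G)\rtimes\langle t\rangle=G\ast\langle t\mid t^2\rangle,\qquad\text{where } \ov g=tgt,
$$
and let $Y$ be the quotient of $E$ by all of the relators $[g,\ov g]$. Conjugation by $t$ inverts each of these, so $Y=\X(G)\rtimes\langle t\rangle$ contains $\X(G)$ with index $2$.

For $u\in G$ put $t_u=u^{-1}tu$. In $E$ we have $(t_u)^t=\ov u^{\,-1}u\,t$ and $t_{u^{-1}}=u\,\ov u^{\,-1}t$, and also $(u\ov u)^t=\ov uu$. Hence, in any quotient of $E$,
\begin{equation}\label{e:equiv}
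[u,\ov u]=1\quad\iff\quad (t_u)^t=t_{u^{-1}}\quad\iff\quad u\ov u \text{ commutes with } t .
\end{equation}
In $Y$, therefore, conjugation by $t$ inverts subscripts. Conjugation by $g\in G$ multiplies them on the right by $g$. Since $\ov g=tgt$ and $t_v=v^{-1}tv$, we obtain, for all $g,u,v\in G$,
\begin{equation}\label{e:act}
(t_u)^g=t_{ug},\qquad (t_u)^{\ov g}=t_{g^{-1}u},\qquad (t_u)^{t_v}=t_{vu^{-1}v}\qquad\text{in } Y.
\end{equation}

\begin{lemma}\label{l:N}
The subgroup $N=\langle t_u : u\in G\rangle$ of $Y$ is normal, and it is centralised by $[g,\ov h]$ for all $g,h\in G$. If $G$ is finitely generated, then $N$ is generated by finitely many of the $t_u$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{e:act}, because left and right multiplications commute. Now let $A=A^{-1}$ be a finite generating set for $G$, and let $w$ be a word in $A$ with a repeated letter, say $w=xayaz$ with $a\in A$. The words
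$$
u=xy^{-1}z\qquad\text{and}\qquad v=xaz
$$
are shorter than $w$, and $vu^{-1}v=w$ in $G$, so $t_w=(t_u)^{t_v}$. By induction on length, $N$ is generated by the finitely many $t_w$ for which $w$ has no repeated letter.
\end{proof}

The first assertion of Lemma \ref{l:N} has the following converse.

\begin{lemma}\label{l:crit}
Let $A$ generate $G$, let $H$ be a quotient of $E$, and let $M$ be a normal subgroup of $H$ containing $t$. Suppose that, for all $a,b\in A$, we have $[a,\ov a]=1$ in $H$ and $[a,\ov b]$ centralises $M$. Then $[g,\ov g]=1$ in $H$ for all $g\in G$.
\end{lemma}

\begin{proof}
The centraliser $C=C_H(M)$ is normal in $H$ and is contained in $C_H(t)$. The images of $G$ and $\ov G$ in $H/C$ commute, so $g\mapsto g\ov gC$ is a homomorphism $G\to H/C$. By \eqref{e:equiv} it maps $A$, and hence all of $G$, into the subgroup $C_H(t)/C$. Thus every $g\ov g$ commutes with $t$, and \eqref{e:equiv} gives $[g,\ov g]=1$.
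\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Killing $\ov G$ retracts $\X(G)$ onto $G$, so $G$ is finitely presented if $\X(G)$ is.

Conversely, suppose that $G$ is finitely presented, and hence that $E$ is. Let $A=A^{-1}$ be a finite generating set for $G$. By Lemma \ref{l:N} there is a finite set $T\subset E$, containing $t$, whose image in $Y$ generates $N$. By the same lemma, for each $s\in T$ and $a\in A$ we can choose a word $w_{s,a}$ in $T$ so that the following finitely many relations hold in $Y$:
$$
[a,\ov a]=1,\qquad s^a=w_{s,a},\qquad [[a,\ov b],s]=1\qquad\quad(a,b\in A,\ s\in T).
$$
Let $H$ be the quotient of $E$ by these relations. The second family makes $M=\langle T\rangle$ normal in $H$, since $t\in M$ and $A=A^{-1}$. The other two families are then the hypotheses of Lemma \ref{l:crit}, so $H=Y$. Thus $Y$ is finitely presented, and so is its subgroup $\X(G)$ of index $2$. \qed

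\section{An explicit presentation of $\X(G)$}

Fix generators $a_1,\dots,a_m$ for $G$. The \emph{support} of a word is the set of indices $i$ for which $a_i^{\pm1}$ occurs in it, and a word is \emph{simple} if no index occurs twice. A \emph{monomial} is a word $a_{i_1}\cdots a_{i_s}$ with $s\ge0$ and $i_1<\dots<i_s$. Let $\Omega$ consist of the letters $a_1,\dots,a_m$ and the words
$$
a_j^{\pm1}\,u\,a_k^{\pm1},\qquad j<k,\quad u \text{ a monomial whose support omits } j \text{ and } k,
$$
with all four choices of sign. There are $m+\binom m2 2^m$ words in $\Omega$, each of length at most $m$. Up to inversion they all occur in the list of \cite[Theorem 1.5]{BK}, so that theorem is a consequence of the following one.

\begin{theorem}\label{t:present}
If $G=\langle a_1,\dots,a_m\mid R\rangle$, then
$$
\X(G)=\langle\, a_1,\dots,a_m,\ov a_1,\dots,\ov a_m\mid R,\ \ov R,\ [w,\ov w]\ \ (w\in\Omega)\,\rangle .
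$$
\end{theorem}

\begin{proof}
It suffices to treat the case where $G$ is free on the $a_i$. We use induction on $m$; the case $m=1$ is clear, so let $m\ge2$. Let $H$ be the quotient of $E$ by the relators $[w,\ov w]$ with $w\in\Omega$. This is the semidirect product of the group presented above with $\langle t\rangle$. Call $g\in G$ \emph{good} if $[g,\ov g]=1$ in $H$. We must show that every element is good. Inverses of good elements are good, and by induction so is every word whose support omits an index. The derivation of \eqref{e:act} shows that in $H$
\begin{align}
(t_u)^{\ov g}&=t_{g^{-1}u} &&\text{if $u$ and $g^{-1}u$ are good,}\label{e:left}\\
(t_u)^{t_v}&=t_{vu^{-1}v} &&\text{if $uv^{-1}$ is good.}\label{e:core}
\end{align}
We shall apply Lemma \ref{l:crit} to $M=\langle t_w : w\text{ simple}\rangle\le H$, which contains $t=t_1$.

\smallskip
\noindent\emph{Claim. If a set $P$ of simple words contains a word with each possible support, then $M=\langle t_w : w\in P\rangle$.}
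\smallskip

For simple words $w,w'$ of length $n\ge1$, write $w\sim w'$ if $t_w$ and $t_{w'}$ are conjugate by an element of the subgroup generated by the $t_v$ with $v$ simple of length less than $n$. By induction on $n$, it is enough to show that $w\sim w'$ whenever $w$ and $w'$ have the same support. If $xyz$ is simple and $y$ is non-empty, then \eqref{e:core} with $u=xyz$ and $v=xz$ gives
$$
xyz\sim xy^{-1}z\qquad\text{provided that $xyx^{-1}$ is good.}
$$
By inverting subwords of lengths $1$ and $2$ one can change the signs and the order of the letters at will. If $n<m$ the proviso always holds, and we are done. If $n=m$ it holds when $z$ is non-empty, so simple words with the same last letter are equivalent. Moreover, for $j<k$ and any signs $\varepsilon,\delta$, the set $\Omega$ contains a word $w=a_j^{-\varepsilon}ua_k^{\delta}$ of length $m$. Taking $x$ and $z$ empty gives $w\sim w^{-1}$, and these two words end in $a_k^\delta$ and $a_j^\varepsilon$. As $m\ge2$, this links all the possible last letters, and the claim is proved.

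\smallskip
Given $a=a_i^{\pm1}$, let $P$ consist of the words $u$ and $ua^{-1}$, where $u$ runs over the monomials omitting $i$. Conjugation by $a$ sends the corresponding generators of $M$ to $t_{ua}$ and $t_u$, which lie in $M$. Hence $M$ is normal in $H$.

Given $j<k$, let $P$ consist of the words $u,\ a_ju,\ ua_k^{-1},\ a_jua_k^{-1}$, where $u$ runs over the monomials omitting $j$ and $k$. If $w\in P$, then each of $w,\ wa_k,\ a_j^{-1}w,\ a_j^{-1}wa_k$ reduces to a word $a_j^pua_k^q$ with $p,q\in\{0,\pm1\}$. Such a word lies in $\Omega$ or omits an index, so it is good. By \eqref{e:left},
$$
(t_w)^{a_k\ov a_j}=t_{a_j^{-1}wa_k}=(t_w)^{\ov a_ja_k}.
$$
Thus $[a_k,\ov a_j]$ centralises $M$, and so does $[a_j,\ov a_k]=([a_k,\ov a_j]^t)^{-1}$. Since each $a_i$ is good, Lemma \ref{l:crit} shows that every element of $G$ is good.
\end{proof}

\section{$H_3(\X(F),\Z)$ has infinite rank}

We shall map $3$-tori into a classifying space for $\X(F)$, and tell them apart by means of Sidki's homomorphism
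$$
\rho:\X(G)\to G\times G\times G,\qquad \rho(g)=(g,g,1),\quad\rho(\ov g)=(1,g,g).
$$

\begin{lemma}\label{l:torus}
If $c=[x,y]$ with $x,y\in G$, then $(c,1,1)$, $(1,c,1)$ and $(1,1,c)$ are the images under $\rho$ of three pairwise commuting elements of $\X(G)$.
\end{lemma}

\begin{proof}
Let $d=[x,\ov y]$. In $Y/N$ we have $t=1$, and hence $\ov g=g$ for all $g\in G$. So $c$ and $\ov c$ lie in $dN$. By Lemma \ref{l:N} the element $d$ centralises $N$, and therefore it commutes with $c$ and $\ov c$, which also commute with each other. Since $\rho(d)=(1,c,1)$, the elements $cd^{-1}$, $d$ and $\ov cd^{-1}$ are as required.
\end{proof}

What remains is a standard kind of calculation, in a group of the type introduced by Stallings \cite{Stallings}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thmB}.}
Fix a basis of $F$ and two distinct elements $a,b$ of it. Let $\chi:F\to\Z$ be the exponent sum in $a$. The image of $\rho$ lies in
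$$
K=\{(g_1,g_2,g_3)\in F\times F\times F : \chi(g_1)-\chi(g_2)+\chi(g_3)=0\}.
$$
Let $B$ be the rose with one loop for each basis element, and let $\Sigma$ be the infinite cyclic cover of $B\times B\times B$ corresponding to $K$. It is aspherical and $3$-dimensional, so $H_3(K,\Z)$ is its group of cellular $3$-cycles.

The vertices of $\Sigma$ are indexed by $\Z$. An $a$-edge raises the index by $1$ if it comes from the first or third factor, and lowers it by $1$ if it comes from the second; all other edges are loops. The $3$-cell $b\times b\times b$ has one lift $e_k$ at each vertex $k$. Sending $e_k$ to $q^k$, and all other $3$-cells to $0$, defines a homomorphism
$$
\theta:H_3(K,\Z)\to\Z[q,q^{-1}].
$$

For $n\ge1$ let $c_n=[a^{-n},b]=a^nb^{-1}a^{-n}b$. Lemma \ref{l:torus}, applied to $c_n$, provides a homomorphism $\Z^3\to\X(F)$. Let $\tau_n\in H_3(\X(F),\Z)$ be the image of the fundamental class of $\Z^3$. Then $\rho_*\tau_n\in H_3(K,\Z)$ is represented by the lift to $\Sigma$, based at the vertex $0$, of the product of loops $c_n\times c_n\times c_n$. The loop $c_n$ crosses $b$ twice: backwards after a prefix with $\chi=n$, and forwards after a prefix with $\chi=0$. Therefore
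$$
\theta(\rho_*\tau_n)=(1-q^n)(1-q^{-n})(1-q^n).
$$
The highest term of this Laurent polynomial is $q^{2n}$, so $\tau_1,\tau_2,\dots$ are linearly independent. The last assertion of the theorem follows because the third homology of a group of type $\FP_3$ is finitely generated. \qed

\end{document}
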